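\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HoM}{\operatorname{Ho}_M(\operatorname{dgcat}_k)}

\title[A short proof of Efimov's theorem]
{A short proof of Efimov's theorem on generalized non-commutative degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov deduced his generalized degeneration conjecture from the Kontsevich--Soibelman conjecture and the conjecture on smooth categorical compactification. We give a simpler proof, in which no Chern character is computed. The compactification conjecture alone implies that every class in $K_n(\cB\otimes\cC),$ $n\leq 0,$ lifts to $K_n(\cB\otimes\cT)$ for some smooth and compact DG category $\cT$ mapping to $\cC.$ The theorem follows by naturality.
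\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic zero, the Hodge-to-de Rham spectral sequence of a smooth projective variety degenerates (see \cite{DI}). Kontsevich and Soibelman proposed an analogue in which the variety becomes a DG category and differential forms become Hochschild chains. In the three conjectures below, $k$ is a field of characteristic zero and DG categories are small and $k$-linear. The variable $u$ has cohomological degree $2.$

\begin{conj}\label{conj:KS}(\cite{KS}) If $\cT$ is smooth and compact, then all differentials vanish in the spectral sequence $E_1=HH_{\bullet}(\cT)\otimes (k[u^{\pm1}]/uk[u])\Rightarrow HC_{\bullet}(\cT).$\end{conj}

Efimov formulated a version for an arbitrary pair of DG categories. It involves the Chern character $ch$ and the boundary map $\delta:HH_{\bullet}\to HC^-_{\bullet+1},$ both recalled in Section \ref{sec:HH}.

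\begin{conj}\label{conj:gen}(\cite{E1}) For all DG categories $\cB,$ $\cC$ and all $n\leq 0,$ the map
$$\varphi_n=(\id\otimes\delta)\circ ch:K_n(\cB\otimes\cC)\to (HH_{\bullet}(\cB)\otimes HC^-_{\bullet}(\cC))_{n+1}$$
is zero.\end{conj}

Let $\HoM$ be the category of small DG categories with Morita equivalences inverted. A {\it smooth categorical compactification} of $\cA$ is a morphism in $\HoM$ of the form $\pi:\cT\to\cT/E\cong\cA,$ where $\cT$ is smooth and compact and $E$ is an object of $\cT.$

\begin{conj}\label{conj:comp} Every homotopically finite DG category has a smooth categorical compactification.\end{conj}

Our aim is a short proof of the main result of \cite{E1}.

\begin{theo}\label{th:main}(\cite{E1}, Theorem 4.6) If Conjectures \ref{conj:KS} and \ref{conj:comp} hold, then so does Conjecture \ref{conj:gen}.\end{theo}

We deduce it from the following lifting statement, which is unconditional and does not mention Hochschild homology.

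\begin{theo}\label{th:lift} Let $\cB,$ $\cC$ be small DG categories over any field, and let $\alpha\in K_n(\cB\otimes\cC),$ $n\leq 0.$ There exist a homotopically finite DG category $\cA$ and a morphism $q:\cA\to\cC$ in $\HoM$ such that, for every smooth categorical compactification $\pi:\cT\to\cA,$ the class $\alpha$ lies in the image of
$$(\id\otimes q\pi)^*:K_n(\cB\otimes\cT)\to K_n(\cB\otimes\cC).$$\end{theo}

The constructions we use come from \cite{E1}: approximation by categories of finite type, gluing along a bimodule, transport of the diagonal along a quotient functor, and the Eilenberg swindle. In \cite{E1} the equation $\varphi_n=0$ is carried through each of them, so one has to know how each interacts with Hochschild homology. Here the class itself is lifted, and $\varphi_n$ is applied once, at the end. This removes the decomposition of the mixed complex of a gluing, the computation of the Chern character of its diagonal, the localization theorem for Hochschild homology, and the compatibility of $ch$ with boundary maps. Moreover, we glue only finite cell categories, for which homotopy finiteness is seen by listing generators. So we need neither the general theorem of \cite{E2} on homotopy finiteness of gluings, nor the results of \cite{TV} on filtered colimits and on smoothness of homotopically finite categories.

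All three conjectures have since been settled. Conjecture \ref{conj:KS} was proved by Kaledin \cite{Ka} (see also \cite{M}), and Conjectures \ref{conj:gen} and \ref{conj:comp} were disproved by Efimov \cite{E3}; see \cite{E4} for a survey and for a criterion for the existence of a compactification. The failure of Conjecture \ref{conj:comp} formally gives a second proof of Theorem \ref{th:main}. That proof again rests on the transport of the diagonal and on the gluing theorem of \cite{E2}, and in addition on a Hochschild homology computation for a category built from an elliptic curve. None of these later results is used below.

Sections \ref{sec:DG} and \ref{sec:HH} fix notation and contain three standard lemmas, which we prove in full. In Section \ref{sec:main} we show that every perfect bimodule is induced from the diagonal of a homotopically finite DG category (Proposition \ref{prop:key}), and deduce both theorems.

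\section{DG categories and bimodules}
\label{sec:DG}

General references are \cite{Ke1} and \cite{Dr}. We work over a field $k,$ and modules are right modules. For a DG functor $F:\cA\to\cB$ we write $F_*:D(\cB)\to D(\cA)$ for restriction of scalars and $F^*$ for its left adjoint, the derived extension of scalars. A bimodule $M\in D(\cB^{op}\otimes\cC)$ has values $M(b,c),$ covariant in $b\in\cB$ and contravariant in $c\in\cC.$ Since $k$ is a field, extension of scalars in one argument can be computed with the other argument fixed. Morita equivalences are stable under tensor products and passage to opposites. Hence $(F^{op}\otimes G)^*M$ is defined up to isomorphism, compatibly with composition, also when $F$ and $G$ are morphisms in $\HoM.$

The diagonal bimodule $I_{\cA}\in D(\cA^{op}\otimes\cA)$ is $I_{\cA}(X,Y)=\cA(Y,X).$ One calls $\cA$ {\it smooth} if $I_{\cA}$ is perfect, and {\it compact} if each complex $\cA(X,Y)$ has finite-dimensional total cohomology. For a DG functor $F:\cA\to\cB$ there is a canonical isomorphism
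\begin{equation}\label{eq:yoneda}(F^{op}\otimes\id)^*I_{\cA}\cong(\id\otimes F)_*I_{\cB},\end{equation}
because extension of scalars takes the representable $\cA^{op}$-module $\cA(Y,-)$ to $\cB(FY,-).$

\begin{lemma}\label{lem:diag}(cf. \cite{E2}, Section 3) If $\pi:\cT\to\cA$ is a smooth categorical compactification, then $(\pi^{op}\otimes\pi)^*I_{\cT}\cong I_{\cA}.$\end{lemma}

\begin{proof} An isomorphism in $\HoM$ is represented by a zigzag of Morita equivalences. So it suffices to prove the formula when $\pi$ is a Morita equivalence or a DG quotient functor. In both cases $\pi_*$ is fully faithful (for quotients see \cite{Dr}, Theorem 1.6.2), that is, the counit $\pi^*\pi_*\to\id$ is invertible. By \eqref{eq:yoneda},
\[(\pi^{op}\otimes\pi)^*I_{\cT}\cong(\id\otimes\pi)^*(\id\otimes\pi)_*I_{\cA}\cong I_{\cA}.\qedhere\]
\end{proof}

\begin{defi}\label{def:cell} 1) A DG category is semi-free if its underlying graded category is freely generated by a quiver with well-ordered set of arrows, and the differential of each arrow involves only earlier arrows. It is finite cell if moreover the quiver is finite.

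2) A DG category is homotopically finite if it is a retract in $\HoM$ of a finite cell DG category.\end{defi}

This is the notion of \cite{TV}, in the form given in \cite{E2}, Definitions 2.5 and 2.6. Similarly, a DG module is {\it finite cell} if as a graded module it has a finite basis $x_1,\dots,x_r$ such that $dx_j$ involves only $x_1,\dots,x_{j-1}.$

We use two basic facts. Every small DG category is quasi-equivalent to a semi-free one (\cite{Dr}, Appendix B). Idempotents split in $D(\cA),$ and the perfect modules are the retracts in $D(\cA)$ of finite cell modules (see \cite{Ke1}, Section 5).

\section{Hochschild complex and K-groups}
\label{sec:HH}

Let $(C_{\bullet},b,B)$ be the mixed Hochschild complex of a DG category $\cA.$ The homology of $(C_{\bullet},b)$ is $HH_{\bullet}(\cA),$ and that of $(C_{\bullet}[[u]],b+uB)$ is $HC^-_{\bullet}(\cA).$ Both are Morita invariant \cite{Ke2}. Reduction modulo $u$ gives the exact sequence which defines $\delta$:
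$$HC^-_n(\cA)\to HH_n(\cA)\stackrel{\delta}{\to}HC^-_{n+1}(\cA).$$

\begin{lemma}\label{lem:delta} Conjecture \ref{conj:KS} implies that $\delta=0$ for every smooth and compact $\cT.$\end{lemma}

\begin{proof} The spectral sequence comes from the filtration of the cyclic complex by the subcomplexes $F_r=\bigoplus_{i=0}^rC_{\bullet}u^{-i}.$ As $F_{-1}=0,$ degeneration makes each map $F_r\to F_r/F_{r-1}$ surjective on homology. Up to a shift, this says that $H_{\bullet}(C_{\bullet}[u]/u^{r+1})\to HH_{\bullet}(\cT)$ is onto. These spaces are finite-dimensional, since $\cT$ is smooth and compact. By the Mittag-Leffler condition, the inverse limit over $r$ is the map $HC^-_{\bullet}(\cT)\to HH_{\bullet}(\cT),$ and it is onto.\end{proof}

We write $K_n(\cA),$ $n\in\mathbb Z,$ for the non-connective K-groups of $\Perf(\cA)$ \cite{S}. They are Morita invariant, a direct sum of functors acts on them by the sum of the induced maps, and a DG quotient gives a long exact sequence. The group $K_0(\cA)$ is the Grothendieck group of $\Perf(\cA).$

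The map $ch$ in Conjecture \ref{conj:gen} is the Chern character $K_n\to HH_n$ of \cite{CT}, followed by the K\"unneth isomorphism. We use only that it commutes with DG functors. Thus $\varphi_n$ is natural in $\cC.$ Its source and target are Morita invariant, so it is natural for morphisms in $\HoM$ as well.

The next lemma is the part of the swindle of \cite{E1} that we need. For rings it goes back to Bass and Karoubi.

\begin{lemma}\label{lem:neg} For each $n\leq 0$ there exist a small DG category $\cS_n$ and surjections $\partial:K_0(\cS_n\otimes\cA)\to K_n(\cA),$ natural in $\cA\in\HoM.$\end{lemma}

\begin{proof} Let $\cV$ be the full subcategory of vector spaces formed by $k$ and one infinite-dimensional space $V,$ and let $\cS=\cV/k.$ Then $\cS\otimes\cA$ is the DG quotient of $\cV\otimes\cA$ by $k\otimes\cA=\cA$ (\cite{Dr}, Proposition 1.6.3). Since $V\oplus k\cong V,$ the inclusion $k\otimes-:\cA\to\cV\otimes\cA$ is zero on K-groups. So all boundary maps $K_{m+1}(\cS\otimes\cA)\to K_m(\cA)$ are onto. Take $\cS_n=\cS^{\otimes(-n)}$ and compose $-n$ of them.\end{proof}

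\section{Generalized degeneration}
\label{sec:main}

\begin{prop}\label{prop:key} Let $\cB,$ $\cC$ be small DG categories and $M\in\Perf(\cB^{op}\otimes\cC).$ There exist a homotopically finite DG category $\cA$ and morphisms $p:\cA\to\cB,$ $q:\cA\to\cC$ in $\HoM$ such that
$$(p^{op}\otimes q)^*I_{\cA}\cong M[1].$$\end{prop}

\begin{proof} {\it Step 1: we may assume that $\cB$ and $\cC$ are finite cell.} First replace them by semi-free DG categories. By induction on the order of the arrows, any finite set of objects and morphisms then lies in a finite cell subcategory generated by a subquiver. The bimodule $M$ is cut out of a finite cell bimodule $N$ by a closed endomorphism $e$ of degree zero, with $e^2-e=dh$ for some $h.$ The differential of $N$ and the maps $e,$ $h$ are given by finite matrices, whose entries are finite sums of tensors. Hence $N,$ $e,$ $h$ are defined, and satisfy the same equations, over $\cB_0^{op}\otimes\cC_0$ for some finite cell subcategories $\cB_0\subset\cB,$ $\cC_0\subset\cC.$ There $e$ cuts out a perfect bimodule $M_0$ whose extension of scalars is $M.$ It suffices to treat $M_0,$ and to compose $p$ and $q$ with the inclusions.

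\smallskip
\noindent{\it Step 2: the category $\cA.$} For a bimodule $L,$ let $\cA_L$ be the gluing along $L.$ It consists of disjoint full subcategories $\cB$ and $\cC,$ with
$$\cA_L(c,b)=L(b,c),\qquad \cA_L(b,c)=0\qquad (b\in\cB,\ c\in\cC).$$
If $N$ is a finite cell bimodule with basis $x_j\in N(b_j,c_j),$ then $\cA_N$ is a finite cell category: it is freely generated by the arrows of $\cB$ and $\cC,$ followed by the arrows $x_j:c_j\to b_j.$ The functor $L\mapsto\cA_L$ takes quasi-isomorphisms to quasi-equivalences, so it descends to a functor $D(\cB^{op}\otimes\cC)\to\HoM.$ Since $M$ is a retract of such an $N,$ the category $\cA:=\cA_M$ is a retract of $\cA_N.$ Thus $\cA$ is homotopically finite.

\smallskip
\noindent{\it Step 3: the diagonal.} Let $p:\cA\to\cB$ be the identity on $\cB$ and zero on $\cC,$ and let $q:\cA\to\cC$ be the identity on $\cC$ and zero on $\cB.$ (We adjoin a zero object to each target, which does not change its modules.) Let $i:\cC\to\cA$ be the inclusion. There are no nonzero morphisms from $\cB$ to $\cC,$ so $i^*$ is extension by zero. We therefore have a short exact sequence of $\cB^{op}\otimes\cA$-modules, whose value at $b\in\cB$ is
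$$0\to i^*M(b,-)\to\cA(-,b)\stackrel{p}{\to}\cB(p(-),b)\to 0.$$
Apply $(\id\otimes q)^*.$ The first term becomes $M,$ since $qi=\id.$ The second becomes zero, since $q^*\cA(-,b)$ is represented by $q(b)=0.$ The third becomes $(p^{op}\otimes q)^*I_{\cA},$ by \eqref{eq:yoneda}. Hence $(p^{op}\otimes q)^*I_{\cA}\cong M[1].$\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}] By Lemma \ref{lem:neg}, the functor $K_n(\cB\otimes-)$ is a quotient of $K_0(\cS_n\otimes\cB\otimes-).$ Replacing $\cB$ by $\cS_n\otimes\cB$ and $\alpha$ by a preimage, we may assume $n=0.$ Every element of the Grothendieck group of a triangulated category is the class of an object, so $\alpha=[M[1]]$ for some $M\in\Perf(\cB\otimes\cC).$ Proposition \ref{prop:key}, applied to $\cB^{op}$ and $\cC,$ provides $\cA,$ $p:\cA\to\cB^{op}$ and $q:\cA\to\cC.$

Let $\pi:\cT\to\cA$ be a smooth categorical compactification. As $I_{\cT}$ is perfect, so is the $\cB\otimes\cT$-module $P=((p\pi)^{op}\otimes\id)^*I_{\cT}.$ By Lemma \ref{lem:diag},
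$$(\id\otimes q\pi)^*P\cong(p^{op}\otimes q)^*(\pi^{op}\otimes\pi)^*I_{\cT}\cong(p^{op}\otimes q)^*I_{\cA}\cong M[1].$$
So $[P]$ lifts $\alpha.$\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}] Let $\alpha\in K_n(\cB\otimes\cC),$ $n\leq 0.$ By Theorem \ref{th:lift} and Conjecture \ref{conj:comp}, we have $\alpha=(\id\otimes G)^*\beta$ for a smooth and compact $\cT,$ a morphism $G:\cT\to\cC$ and a class $\beta\in K_n(\cB\otimes\cT).$ By Conjecture \ref{conj:KS} and Lemma \ref{lem:delta}, $\varphi_n(\beta)=0.$ By naturality,
\[\varphi_n(\alpha)=(\id\otimes G^*)(\varphi_n(\beta))=0.\qedhere\]
\end{proof}

\end{document}
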